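\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corAone}{Corollary A.1}
\newtheorem*{corAtwo}{Corollary A.2}
\numberwithin{equation}{section}

\newcommand\bZ{\mathbb Z}
\newcommand\bQ{\mathbb Q}
\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\Qbar{\overline{\bQ}}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
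\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sha}{Sha}

\begin{document}

\title{The pro-$\mathcal C$ anabelian geometry of number fields\\ with finitely many ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $l,p$ be primes with $p\equiv1\pmod l$, for instance $3$ and $7$, and let $\cC$ be a full class of finite groups containing $\bZ/l\bZ$ and $\bZ/p\bZ$. Consider pairs $(K,S)$, where $K$ is a number field and $S$ contains the primes above $l$, $p$, $\infty$ and an explicit \emph{finite} number of completely split primes. We show that, among such pairs, the Galois group of the maximal pro-$\cC$ extension unramified outside $S$ determines $K$. Every isomorphism of these groups comes from a unique field isomorphism in two cases: for pro-$\{l,p\}$ groups of totally real fields unramified at $p$, with $l$ odd; and for arbitrary $K$ and $\cC$ when $S$ contains a suitable infinite set, which may be arbitrarily sparse. This contains Shimizu's pro-$\cC$ Neukirch--Uchida theorem, where all primes may ramify and $\cC$ involves a set of primes of positive upper density. The proofs are unconditional.
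\end{abstract}

\tableofcontents

\section{Introduction}

Neukirch and Uchida showed that isomorphisms of absolute Galois groups of number fields come from isomorphisms of fields \cite{Neukirch,Uchida}. There are two standard ways of making the group smaller. One is to restrict its finite quotients to a full class $\cC$, that is, a class closed under subgroups, quotients and extensions. The other is to allow ramification only in a set $S$ of primes. Let $K_S^{\cC}$ be the maximal pro-$\cC$ extension of $K$ unramified outside $S$, and put
\[
G_{K,S}^{\cC}=G(K_S^{\cC}/K),\qquad
\Sigma(\cC)=\{r\text{ prime}\mid \bZ/r\bZ\in\cC\}.
\]

When $S$ is the set of all primes, Shimizu \cite[Theorem A]{Shimizu3} proved the Neukirch--Uchida theorem for $G_{K,S}^{\cC}$ if $\Sigma(\cC)$ has positive upper Dirichlet density. In \cite{Shimizu4} he removes the density hypothesis when $K_S^{\cC}$ has a complex prime. That result assumes the weak $p$-adic Schanuel conjecture, of which OpenAI has announced a proof. He also announces an unconditional pro-$p$ theorem for fields containing $\mu_p$. Karshon and Shusterman \cite{KS} treat the pro-$p$-by-cyclotomic and the tame quotients. In all these results every prime may ramify. The theorems with restricted ramification of Ivanov \cite{Ivanov2} and Shimizu \cite{Shimizu1,Shimizu2} concern the class of all finite groups and sets $S$ of positive density.

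We show that $\Sigma(\cC)$ and $S$ can be taken finite at the same time. Fix, for the whole paper, prime numbers $l$ and $p$ with
\[
p\equiv 1\pmod l .
\]
For a prime $r$ put $\tilde r=r$ if $r$ is odd and $\tilde r=4$ if $r=2$. Let $S$ be a set of primes of $K$ containing those above $l$, $p$ and $\infty$. Denote by $T(K,S)$ the set of prime numbers $q$ which split completely in $K(\mu_{\tilde lp})$ and for which $S$ contains all primes above $q$. With $h_K$ the class number, put
\[
\nu(K)=20\,p^4[K:\bQ]^4+2\log_2h_K .
\]
We call $S$ \emph{large} if $\#T(K,S)\ge\nu(K)$. Every number field has finite large sets. We call $S$ \emph{stably large} if, for every number field $F$, some member of $T(K,S)$ splits completely in $F$. A stably large set is large, and stays so over every finite extension of $K$. It can be as sparse as one wishes: exhaust $\Qbar$ by number fields $F_1\subset F_2\subset\cdots$ and choose one completely split prime for each $F_j$.

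\begin{thmA}[Theorems \ref{weak}, \ref{real} and \ref{stable}]
For $i=1,2$, let $K_i$ be a number field, $S_i$ a large set of primes of $K_i$, and $\cC_i$ a full class with $l,p\in\Sigma(\cC_i)$.
\begin{itemize}
\item[$(i)$] If $G_{K_1,S_1}^{\cC_1}\simeq G_{K_2,S_2}^{\cC_2}$, then $K_1\simeq K_2$.
\item[$(ii)$] The map
\[
\Iso\bigl(K_{2,S_2}^{\cC_2}/K_2,\,K_{1,S_1}^{\cC_1}/K_1\bigr)\longrightarrow
\Iso\bigl(G_{K_1,S_1}^{\cC_1},\,G_{K_2,S_2}^{\cC_2}\bigr),\qquad
\tau\longmapsto(g\mapsto\tau^{-1}g\tau),
\]
is bijective in each of the following cases.
\begin{itemize}
\item[(a)] $K_1$ is totally real and unramified at $p$, the prime $l$ is odd, and $\cC_1=\cC_2$ is the class of finite $\{l,p\}$-groups.
\item[(b)] $S_1$ and $S_2$ are stably large.
\end{itemize}
\end{itemize}
\end{thmA}

A set of primes of positive upper density always contains a pair $l,p$ as above. Hence \cite[Theorem A]{Shimizu3} follows from $(ii)$(b), with $S_i$ the set of all primes; see Remark \ref{recover}. In $(i)$ and $(ii)$(a) the sets $S_i$ may be finite. This has the following consequences.

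\begin{corAone}[Corollary \ref{finquot}]
In the setting of Theorem A, suppose that $S_1$ is finite. If the same finite $\{l,p\}$-groups occur as Galois groups over $K_1$ unramified outside $S_1$ and over $K_2$ unramified outside $S_2$, then $K_1\simeq K_2$.
\end{corAone}

\begin{corAtwo}[Corollary \ref{out}]
Let $l$ be odd, let $K$ be totally real and unramified at $p$, and let $S$ be large and stable under $\Aut(K)$. Then $\Aut(K)\simeq\Out(G_{K,S}^{\{l,p\}})$.
\end{corAtwo}

For example, if $N$ is divisible by $21$ and by $48020$ primes congruent to $1$ modulo $21$, then all automorphisms of the pro-$\{3,7\}$ fundamental group of $\operatorname{Spec}\bZ[1/N]$ are inner. We have not tried to optimize $\nu(K)$. We do not prove $(ii)$ for arbitrary number fields and finite $S_i$. Nor do we settle the case of a totally real field and a single odd prime. See Remark \ref{open}.

Here is an outline of the proof. With finitely many primes the Chebotarev density theorem cannot be used to compare fields. Moreover, a totally real field is not expected to have any $\bZ_p$-extension other than the cyclotomic one. We work instead with Kummer classes from $K(\mu_p)$ which descend to the maximal pro-$p$ quotient over $K$. They are introduced in \S\ref{s:kummer}, along with a consequence of Waldschmidt's theorem that turns linear relations among $p$-adic logarithms into relations among valuations.

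In \S\ref{s:cyc} a rank estimate for cup products recovers the cyclotomic characters. This is where the class number enters. In \S\ref{s:local} we match decomposition groups at tame primes, by Neukirch's Brauer group argument with divisible coefficients. Because $p\equiv1\pmod l$, the primes above $p$ are matched as tame primes of the pro-$l$ theory. The Kummer classes of the pro-$p$ theory can then be localized at them, and their logarithms compared. This gives the residue characteristics in \S\ref{s:char} and a field isomorphism in \S\ref{s:fields}. The main results are deduced in \S\ref{s:main}; case $(ii)$(a) uses in addition an infinite tower in which $p$ splits completely.

Several ideas come from earlier work. That the cyclotomic character determines the decomposition groups at a finite set $S$ was observed, for the full group $G_{K,S}$, by Ivanov \cite{Ivanov1}. Emsalem \cite{Emsalem} applied Waldschmidt's theorem to Frobenius elements in $\bZ_p$-extensions. Its use in reconstruction problems is credited in \cite{Shimizu4} to Takahashi, and is also the basis of the unconditional result announced there. The second case in the proof of Proposition \ref{field} adapts Shimizu's use of multiple $\bZ_p$-extensions \cite{Shimizu1}.

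\section*{Notation}

\begin{itemize}[leftmargin=*]
\item All algebraic extensions of $\bQ$ lie in a fixed $\Qbar$. We write $G_K=G(\Qbar/K)$, $K_S$ for the maximal extension unramified outside $S$, and $G_{K,S}=G(K_S/K)$. The letter $S$ also denotes the set of primes above $S$ in an extension. The maximal pro-$r$ quotient of $G$ is $G^{(r)}$. Homomorphisms and cohomology are continuous. Decomposition and inertia groups are written $D_v$ and $I_v$, and $Nv$ is the absolute norm.

\item $\Iso(\Omega_2/K_2,\Omega_1/K_1)$ is the set of field isomorphisms $\Omega_2\to\Omega_1$ that carry $K_2$ onto $K_1$.

\item The letter $r$ stands for $l$ or $p$. We factor the $r$-adic cyclotomic character as $\chi=\kappa\omega$, where $\kappa=\kappa_r$ has values in $1+\tilde r\bZ_r$ and $\omega$ has finite order. When working with $r$ we fix an inclusion $\Qbar\subset\bC_r$, and $\log$ is the $r$-adic logarithm with $\log r=0$.

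\item $\Emb(F)$ is the set of embeddings $F\to\Qbar$. Through $\Qbar\subset\bC_r$, each of them \emph{induces} a prime of $F$ above $r$. For a prime $z$ of $\Qbar$ above a prime number $q$ we normalize $\ord_z(q)=1$.

\item A prime $v\mid q$ of a number field $F$ has \emph{degree one} if $F_v=\bQ_q$. Then for each prime $z\mid q$ of $\Qbar$ there is exactly one $\iota_v(z)\in\Emb(F)$ that pulls $z$ back to $v$, and
\[
\iota_v(\gamma z)=\gamma\circ\iota_v(z)\qquad(\gamma\in G_\bQ).
\]
In particular, an isomorphism from $F$ to a given field is determined by the image of $v$.
\end{itemize}

\section{Kummer classes and logarithms}\label{s:kummer}

Let $L$ be a number field and $S$ a set of primes containing those above $r$ and $\infty$. Put $M=L(\mu_{\tilde r})$ and $\Delta=G(M/L)$. Thus $\omega$ is a faithful character of $\Delta$. The character $\kappa$ factors through $G_{L,S}^{(r)}$, and we set
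\[
\cH(L)=H^1\bigl(G_{L,S}^{(r)},\bQ_r(\kappa)\bigr)=H^1\bigl(G_{L,S},\bQ_r(\kappa)\bigr).
\]
Restriction to $M$ and Kummer theory embed $\cH(L)$ in the $\omega$-eigenspace of $\widehat{M^\times}\otimes\bQ_r$, where the hat denotes $r$-adic completion. Each $S$-unit $a\in M$ gives a class, written additively,
\[
[a]=\sum_{\delta\in\Delta}\omega(\delta)^{-1}\,\delta a\in\cH(L).
\]
For $\iota\in\Emb(M)$, the function $\log\circ\,\iota$ extends to a $\bQ_r$-linear map $\cH(L)\to\bC_r$. Its value at $x$ depends only on $x|_{D_u}$, where $u$ is the prime of $L$ induced by $\iota$.

Let $V_r(L)$ be the set of finite primes $v\in S$ with $Nv\equiv1\pmod{\tilde r}$. The \emph{support} $\Supp(x)$ of $x\in\cH(L)$ is the set of finite primes $v\nmid r$ with $x|_{D_v}\ne0$. Let $U(L)$ be the space of classes with empty support.

\begin{lem}\label{kummer}
\begin{itemize}
\item[$(i)$] $\Supp(x)\subset V_r(L)$, and $x|_{I_v}\ne0$ for $v\in\Supp(x)$.
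\item[$(ii)$] $U(L)$ is the $\omega$-eigenspace of $\mathcal O_M[1/r]^\times\otimes\bQ_r$.
\item[$(iii)$] Let $v\in V_r(L)$, and let $\pi\in M$ generate a positive power of a prime above $v$. Then $\Supp([\pi])=\{v\}$, and every class with this support lies in $\bQ_r^\times[\pi]+U(L)$. Moreover, $[\pi]|_{D_u}\neq0$ for every $u\mid r$.
\end{itemize}
\end{lem}
\begin{proof}
For finite $v\nmid r$, the valuations identify $H^1(L_v,\bQ_r(\kappa))$ with the $\omega$-eigenspace of the permutation representation of $\Delta$ on the primes above $v$. This eigenspace has dimension one if $v$ splits completely in $M$, and is zero otherwise. The valuation of a Kummer class is its restriction to inertia. This gives $(i)$ and the first two assertions of $(iii)$. Since the class group of $M$ is finite, it also gives $(ii)$.

For any $\iota\in\Emb(M)$, the numbers $\iota\delta\pi$ $(\delta\in\Delta)$ are multiplicatively independent $r$-adic units. By Brumer's theorem \cite{Brumer} their logarithms are linearly independent over $\Qbar$. Hence $\sum_\delta\omega(\delta)^{-1}\log\iota\delta\pi\ne0$, which proves the last assertion.
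\end{proof}

\begin{lem}\label{tame}
In $G_{L,S}^{(r)}$, consider primes $\bar v$ above $V_r(L)$. Then $D_{\bar v}\simeq\bZ_r\rtimes\bZ_r$. The kernel of $\kappa|_{D_{\bar v}}$ is $I_{\bar v}\simeq\bZ_r$, and $D_{\bar v}$ acts on it through $\kappa$. For distinct such primes, $I_{\bar v}\cap I_{\bar v'}=1$.
\end{lem}
\begin{proof}
The local group $G_{L_v}^{(r)}$ has the stated structure. It maps injectively to $G_{L,S}^{(r)}$, since $\kappa$ is injective on its unramified quotient and the class $[\pi]$ of Lemma \ref{kummer} is injective on its inertia group.

Choose a finite subextension $L'$ on which $\bar v$ and $\bar v'$ differ, and a class in $\cH(L')$ with support $\{\bar v|_{L'}\}$. This class is injective on an open subgroup of $I_{\bar v}$ and zero on an open subgroup of $I_{\bar v'}$. So the intersection is finite, hence trivial.
\end{proof}

We shall also use homomorphisms $\eta\colon G_L\to\bQ_r$. They are unramified outside $r$. By class field theory they correspond bijectively to the linear forms $L\otimes\bQ_r\to\bQ_r$ that vanish on the logarithms of the units of $L$; restriction to an extension field corresponds to composition with the trace. Write the form attached to $\eta$ as $\sum_{\iota\in\Emb(L)}\lambda_\eta(\iota)\,\iota$ with $\lambda_\eta(\iota)\in\bC_r$. With a suitable choice of sign, the reciprocity law gives
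\begin{equation}\label{cft}
h\,\eta(\Frob_v)=\sum_{\iota\in\Emb(L)}\lambda_\eta(\iota)\log\iota\pi
\qquad\text{if } v\nmid r \text{ and }(\pi)=v^h .
\end{equation}

Let $\cL\subset\bC_r$ be the $\bQ$-span of the logarithms of those algebraic numbers that are units in $\bC_r$.

\begin{theorem}[Waldschmidt--Masser; {\cite[Th\'eor\`eme 2.1.p]{Waldschmidt}, see also \cite{Dasgupta}}]\label{WM}
Let $A$ be an $e\times m$ matrix with entries in $\cL$ and of rank less than $em/(e+m)$. Then there are $P\in\mathrm{GL}_e(\bQ)$ and $Q\in\mathrm{GL}_m(\bQ)$ such that $PAQ$ has a zero block of size $e'\times m'$ with $e'/e+m'/m>1$.
\end{theorem}

The next lemma is a well-known consequence, cf.\ \cite{Emsalem}.

\begin{lem}\label{ems}
If $V\subset\bC_r^e$ is a subspace with $V\cap\bQ^e=0$, then $\dim_\bQ(V\cap\cL^e)\le e(e-1)$.
\end{lem}
\begin{proof}
We use induction on $e$, the case $e=0$ being trivial. Suppose that $V\cap\cL^e$ contains $m=e(e-1)+1$ vectors independent over $\bQ$. They form a matrix of rank at most $e-1<em/(e+m)$. By Theorem \ref{WM}, some $m'$ independent vectors of $V\cap\cL^e$ lie in a subspace defined over $\bQ$ of dimension $f=e-e'<e$, where $m'>mf/e\ge f(e-1)$. But the induction hypothesis gives $m'\le f(f-1)$.
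\end{proof}

\begin{prop}\label{trans}
Let $c_1,\dots,c_d\in\bC_r$, and let $Y$ be a set. Let $a_{k,y}$ $(1\le k\le d,\ y\in Y)$ be algebraic integers prime to $r$. Assume that for each $k$ the numbers $a_{k,y}$ $(y\in Y)$ are pairwise coprime, and that
\[
\sum_{k=1}^dc_k\log a_{k,y}=0\qquad(y\in Y).
\]
Then all but at most $d^3$ elements $y\in Y$ satisfy
\[
\sum_{k=1}^dc_k\ord_z(a_{k,y})=0\qquad\text{for every finite prime $z$ of }\Qbar .
\]
\end{prop}
\begin{proof}
We may assume that $Y$ is finite. Write $c_k=\sum_{j=1}^e\beta_jc_{jk}$, where $e\le d$, $c_{jk}\in\bQ$, and $\beta_1,\dots,\beta_e$ are linearly independent over $\bQ$. Consider
\[
\Phi\colon\bQ^Y\longrightarrow\cL^e,\qquad
(t_y)\longmapsto\Bigl(\sum_{k,y}c_{jk}t_y\log a_{k,y}\Bigr)_j .
\]
Its image lies in the subspace $\sum_j\beta_jX_j=0$, which has no nonzero rational point. By Lemma \ref{ems}, $\ker\Phi$ has codimension at most $d^2$.

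Put $f_z(y)=\sum_kc_k\ord_z(a_{k,y})$. A unit of $\bC_r$ with logarithm zero is a root of unity. Hence $\sum_yt_yf_z(y)=0$ for all $(t_y)\in\ker\Phi$ and all $z$. So the space spanned by the functions $f_z$ is spanned by at most $d^2$ of them. By coprimality, each $f_z$ is nonzero at no more than $d$ points.
\end{proof}

\section{Recovering the cyclotomic characters}\label{s:cyc}

\begin{definition}
Let $S$ contain the primes above $l$, $p$ and $\infty$. A Galois subextension $\Omega/K$ of $K_S/K$ is \emph{$S$-closed} if $\Omega$ has no cyclic extension of degree $l$ or $p$ inside $K_S$.
\end{definition}

The extension $K_S^{\cC}/K$ is $S$-closed when $l,p\in\Sigma(\cC)$. If $\Omega/K$ is $S$-closed and $L$ is a finite subextension, then $G(\Omega/L)^{(r)}=G_{L,S}^{(r)}$ for $r=l,p$.

\medskip
\noindent\textbf{Setting.} From here to the end of \S\ref{s:fields}, $S_i$ is a large set of primes of $K_i$, the extension $\Omega_i/K_i$ is $S_i$-closed, $T_i=T(K_i,S_i)$, and
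\[
\sigma\colon G(\Omega_1/K_1)\overset\sim\longrightarrow G(\Omega_2/K_2)
\]
is an isomorphism. Subextensions $L_1$ and $L_2$ \emph{correspond} if $\sigma$ maps $G(\Omega_1/L_1)$ onto $G(\Omega_2/L_2)$.

\begin{prop}\label{cyc}
For $r=l,p$ we have $\kappa_r\circ\sigma=\kappa_r$.
\end{prop}
\begin{proof}
By symmetry we may assume $\nu(K_1)\le\nu(K_2)$. Use $\sigma$ to identify $G_{K_1,S_1}^{(r)}$ and $G_{K_2,S_2}^{(r)}$ with one group $\cG$. Let $\theta_i$ be the character $\kappa_r$ of $\cG$ coming from $K_i$. Suppose that
\[
\eta=\log(\theta_2/\theta_1)\colon\cG\longrightarrow\bZ_r
\]
is not zero. Put $A=(\bQ_r/\bZ_r)(\theta_2)$. Let $B\subset H^2(\cG,A)$ be the subgroup generated by the cup products $x\cup r^{-k}\eta$, where $x\in H^1(\cG,\bZ_r(\theta_2))$, $k\ge1$, and $r^{-k}\eta$ is viewed in $H^1(\cG,\bQ_r/\bZ_r)$. We estimate $\dim_{\bF_r}B[r]$ over each of the two fields. Put $n_i=[K_i:\bQ]$.

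\emph{Upper bound over $K_1$.} Inflation embeds $H^2(\cG,A)$ in $H^2(G_{K_1,S_1},A)$, because the kernel of $G_{K_1,S_1}\to\cG$ has no quotient of order $r$. For finite $v$, the group $H^2(K_{1,v},A)$ is dual to $H^0(K_{1,v},\bZ_r(\chi\theta_2^{-1}))$. It therefore vanishes unless $\chi=\theta_2$ at $v$, and in that case $\eta$ vanishes at $v$. For archimedean $v$ the local group is zero, since $A$ is divisible with trivial action. Thus $B$ is everywhere locally trivial:
\[
B\subset\varinjlim_k\Sha^2(G_{K_1,S_1},A[r^k]).
\]
By Poitou--Tate duality \cite[(8.6.7)]{NSW}, the $k$-th group on the right is dual to $\Sha^1(G_{K_1,S_1},A_k')$, where $A'_k=(\bZ/r^k\bZ)(\chi\theta_2^{-1})$.

Let $S_0$ consist of the primes above $r$ and $\infty$. The character $\theta_2$ has torsion-free image, so $A'_k$ is unramified outside $S_0$. Hence this $\Sha^1$ lies in $H^1(G_{K_1,S_0},A'_k)$. Multiplication by $r$ on $A'_k$ has kernel and cokernel isomorphic to $\mu_r$. So the $r$-torsion of the last group has dimension at most $\dim H^1(G_{K_1,S_0},\mu_r)+1$. Kummer theory and the unit theorem bound $\dim H^1(G_{K_1,S_0},\mu_r)$ by $2n_1+\log_2h_{K_1}$. Therefore
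\[
\dim_{\bF_r}B[r]\le2n_1+\log_2h_{K_1}+1<\tfrac12\nu(K_1).
\]

\emph{Lower bound over $K_2$.} Let $Y$ be the set of primes $w$ of $K_2$ above $T_2$ with $\eta(\Frob_w)=0$. Apply Proposition \ref{trans} to the relations (\ref{cft}) for $w\in Y$. If $\#Y>n_2^3$, we obtain a prime $w\mid q$ with $\lambda_\eta(\iota_w(z))=0$ for all $z\mid q$. This means $\lambda_\eta=0$, which is false. So $\#Y\le n_2^3$.

Let $w_1,\dots,w_m$ be distinct primes above $T_2$ outside $Y$. By Lemma \ref{kummer} there is $x_j\in H^1(\cG,\bZ_r(\theta_2))$ with nonzero valuation $e_j\in\bZ_r$ at $w_j$ and unramified at the other $w_i$. The local invariant of $x_j\cup r^{-k}\eta$ is $\pm e_j\eta(\Frob_{w_j})/r^k$ at $w_j$, and zero at the other $w_i$. Taking $k$ large gives $\dim_{\bF_r}B[r]\ge m$. Therefore
\[
\dim_{\bF_r}B[r]\ge\nu(K_2)-n_2^3>\tfrac12\nu(K_2).
\]
The two bounds contradict each other. So $\eta=0$, that is, $\theta_1=\theta_2$.
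\end{proof}

In particular, for corresponding finite subextensions and $r=l,p$, we obtain isomorphisms
\[
\sigma^*\colon\cH(L_2)\overset\sim\longrightarrow\cH(L_1),
\]
compatible with restriction and conjugation.

\section{The local correspondence}\label{s:local}

\begin{prop}\label{loc}
Let $L_1,L_2$ be corresponding finite subextensions. If $r=2$, assume that both contain $\mu_4$. There is a unique bijection $\phi\colon V_r(L_1)\to V_r(L_2)$ such that
\[
\Supp(x)=\phi(\Supp(\sigma^*x))\qquad\text{for all }x\in\cH(L_2).
\]
\end{prop}
\begin{proof}
Uniqueness follows from Lemma \ref{kummer} $(iii)$. For existence we work in the groups $G_{L_i,S_i}^{(r)}$ and show that $\sigma$ matches the decomposition groups above $V_r(L_1)$ with those above $V_r(L_2)$. Let $\bar v$ lie above $V_r(L_1)$. Put $H=\sigma(D_{\bar v})$ and $A=(\bQ_r/\bZ_r)(\kappa)$. By Lemma \ref{tame} and Proposition \ref{cyc},
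\[
H^2(H,A)\simeq H^1\bigl(D_{\bar v}/I_{\bar v},\Hom(I_{\bar v},A)\bigr)\simeq\bQ_r/\bZ_r .
\]

For every finite subextension $L$ of $\Omega_2/L_2$, the map
\begin{equation}\label{hasse}
H^2(G_{L,S_2}^{(r)},A)\longrightarrow\bigoplus_{w\in S_2}H^2(L_w,A)
\end{equation}
is injective. Indeed, $M=L(\mu_{\tilde r})$ has degree prime to $r$ over $L$, so the source embeds in $H^2(G_{M,S_2},\mu_{r^\infty})$. By the Kummer sequence and \cite[(8.3.11)]{NSW}, the kernel of localization on this group is the $S_2$-class group of $M$ tensored with $\bQ_r/\bZ_r$, which is zero. The summand at $w$ in (\ref{hasse}) vanishes unless $w$ is finite and $\mu_r\subset L_w$. In that case it is the $r$-primary part of the Brauer group of $L_w$.

Take $0\ne\alpha\in H^2(H,A)$ and extend it to an open subgroup containing $H$. For each smaller open subgroup containing $H$, the primes of its fixed field at which $\alpha$ is nonzero form a finite nonempty set. The inverse limit of these sets is nonempty. Restriction multiplies local invariants by local degrees, which are powers of $r$. So the local degrees are bounded along a point of the limit. We obtain a finite prime $\bar w$, above some $w\in S_2$ with $\mu_{\tilde r}\subset L_{2,w}$, such that $H'=H\cap D_{\bar w}$ is open in $D_{\bar w}$.

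We claim that $w\nmid r$. The character $\kappa$ is nontrivial on $H'$ and has procyclic kernel there. Hence $H^1(H',\bQ_r(\kappa))$, and its subspace $H^1(D_{\bar w},\bQ_r(\kappa))$, have dimension at most one. Suppose $w\mid r$. As $w$ splits completely in $L_2(\mu_{\tilde r})$, a generator of a power of a prime above $w$ gives a class with nonzero valuation there. As $V_r(L_2)\ne\emptyset$, Lemma \ref{kummer} $(iii)$ gives a class with valuation zero there which is nonzero on $D_{\bar w}$. These two classes are independent on $D_{\bar w}$, a contradiction.

Thus $w\in V_r(L_2)$. The group $H\cap I_{\bar w}$ is nontrivial and lies in $\ker(\kappa|_H)\simeq\bZ_r$, so it is normal in $H$. Hence $I_{g\bar w}\cap I_{\bar w}\ne1$ for all $g\in H$. By Lemma \ref{tame}, $\sigma(D_{\bar v})\subset D_{\bar w}$. By symmetry $\sigma^{-1}(D_{\bar w})\subset D_{\bar v'}$ for some $\bar v'$ above $V_r(L_1)$. Then $I_{\bar v}\subset I_{\bar v'}$, so $\bar v'=\bar v$ and $\sigma(D_{\bar v})=D_{\bar w}$. By Lemma \ref{tame} again, $\bar v\mapsto\bar w$ is an equivariant bijection. It descends to the required $\phi$.
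\end{proof}

The support of the restriction of a class consists of the primes above its support. So the bijections of Proposition \ref{loc} are compatible with extension of the $L_i$. By uniqueness they are also compatible with conjugation.

\begin{cor}\label{corr}
For $r=l,p$, let $P_{r,i}$ be the set of primes of $\Omega_i$ above those finite $v\in S_i$ with $Nv\equiv1\pmod r$. There is a bijection $\phi_r\colon P_{r,1}\to P_{r,2}$, compatible with the bijections of Proposition \ref{loc}, such that
\[
\phi_r(g\bar v)=\sigma(g)\phi_r(\bar v),\qquad\text{and hence}\qquad\sigma(D_{\bar v})=D_{\phi_r(\bar v)} .
\]
Moreover, $\phi_l$ restricts to a bijection between the primes of $\Omega_1$ and of $\Omega_2$ above $p$.
\end{cor}
\begin{proof}
The first assertion follows by passing to the inverse limit. For $r=2$ note that $\mu_4\subset\Omega_i$.

The primes above $p$ lie in $P_{l,i}$ because $p\equiv1\pmod l$. Suppose that $u\mid p$ is a prime of $K_1$ whose image $u'$ under $\phi_l$ does not divide $p$. Choose $v\in V_p(K_1)$ with $\phi_p(v)\ne u'$, and take the class $[\pi]$ of Lemma \ref{kummer} $(iii)$ for $r=p$. It is nonzero on $D_u$. But $(\sigma^*)^{-1}[\pi]$ has support $\{\phi_p(v)\}$, so it vanishes on $D_{u'}=\sigma(D_u)$. This is a contradiction. The same argument applies to $\sigma^{-1}$.
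\end{proof}

By equivariance, $\phi_r$ induces bijections of primes for any two corresponding subextensions. We denote these by $\phi_r$ as well.

\section{Recovering the residue characteristics}\label{s:char}

From now on Kummer classes and logarithms refer to $r=p$, which is odd.

\begin{lem}\label{transport}
Let $L_1,L_2$ be corresponding finite subextensions and $R$ a set of primes of $L_1$ above $p$. Let $f\colon\cH(L_1)\to\bC_p$ be a $\bQ_p$-linear map such that $f(x)$ depends only on the restrictions $x|_{D_u}$, $u\in R$. Let $J$ be the set of embeddings of $L_2(\mu_p)$ that induce on $L_2$ a prime in $\phi_l(R)$. Then there are $c_\iota\in\bC_p$ $(\iota\in J)$ with
\[
f(\sigma^*[a])=\sum_{\iota\in J}c_\iota\log\iota a
\]
for all $S_2$-units $a\in L_2(\mu_p)$ prime to $p$. They can be chosen with $c_{\iota\delta}=\omega(\delta)^{-1}c_\iota$ for $\delta\in G(L_2(\mu_p)/L_2)$.
\end{lem}
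\begin{proof}
By Corollary \ref{corr}, $f\circ\sigma^*$ factors through the image of $\cH(L_2)$ in the product of the spaces $\widehat{L_2(\mu_p)_{\mathfrak u}^\times}\otimes\bQ_p$, for $\mathfrak u$ above $\phi_l(R)$. Extend it linearly to this product. On the part spanned by local units, it is a $\bC_p$-linear combination of the maps $\log\circ\,\iota$, $\iota\in J$. Now insert the definition of $[a]$.
\end{proof}

Exchanging the indices if necessary, assume that $n=[K_1:\bQ]\ge[K_2:\bQ]$. Put $N=pn$. Choose disjoint subsets $T',T''\subset T_1$ with $\#T'=9N^4$ and $\#T''=11N^4$.

\begin{prop}\label{char}
\begin{itemize}
\item[$(i)$] $[K_2:\bQ]=n$. Each $q\in T'$ splits completely in $K_2$, and $\phi_p$ maps the primes of $K_1$ above $q$ onto the primes of $K_2$ above $q$.
\item[$(ii)$] There are an integer $h>0$ and a set $\mathcal B\subset\bQ_p^\times$ with $\#\mathcal B\le N$ with the following property. For each prime $v$ of $K_1$ above $T'$ there are $\pi_v\in K_1(\mu_p)$ and $\rho_v\in K_2(\mu_p)$, generating the $h$-th powers of primes above $v$ and $\phi_p(v)$, such that
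\[
\sigma^*[\rho_v]\equiv b_v[\pi_v]\pmod{U(K_1)}\qquad\text{for some }b_v\in\mathcal B .
\]
\end{itemize}
\end{prop}
\begin{proof}
Let $F$ be the maximal elementary abelian $p$-extension of $\bQ$ that is unramified outside $T''$ and completely split at $T'\cup\{p\}$. It is totally real, and
\[
[F:\bQ]\ge p^{\#T''-\#T'-1}>(2N)^3 .
\]
Since $K_1$ is unramified at $T''$, we have $K_1\cap F=\bQ$. Put $L_1=K_1F\subset\Omega_1$, let $L_2$ correspond to it, and put $M_i=L_i(\mu_p)$. We identify the $p$-group $Q=G(F/\bQ)$ with $G(L_i/K_i)$ and with $G(M_i/K_i(\mu_p))$. By Corollary \ref{corr}, the primes above $p$ split completely in both extensions $L_i/K_i$.

For $a\in M_1^\times$ write $a^\flat=N_{M_1/F(\mu_p)}(a)$, and define
\[
f(a)=\sum_{\delta\in G(F(\mu_p)/F)}\omega(\delta)^{-1}\log\delta a^\flat .
\]
This extends linearly to $\cH(L_1)$, and $f([a])=mf(a)$ with $m=[M_1:L_1]$. The field $F(\mu_p)$ is CM, and its primes above $p$ are fixed by complex conjugation. So complex conjugation acts trivially on $\mathcal O_{F(\mu_p)}[1/p]^\times\otimes\bQ$. As $\omega$ is odd, $f$ vanishes on $U(L_1)$.

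Let $R$ be the set of primes of $L_1$ above the prime of $F$ induced by the inclusion. Then $f$ satisfies the hypothesis of Lemma \ref{transport}. The set $R$ contains exactly one prime above each $p$-adic prime of $K_1$, so $\phi_l(R)$ has the same property over $K_2$. Hence the set $J$ of that lemma has $[K_2(\mu_p):\bQ]\le N$ elements. Fix the coefficients $c_\iota$.

Let $v$ lie above $q\in T'$, and put $w=\phi_p(v)$. Then $v$ splits completely in $M_1$, and $w$ in $M_2$. Fix a common multiple $h$ of the class numbers of $M_1$ and $M_2$. Choose primes of $L_1$ and $L_2$ above $v$ and $w$ that match under $\phi_p$. Let $\pi\in M_1$ and $\rho\in M_2$ generate the $h$-th powers of primes above them. By Proposition \ref{loc} and Lemma \ref{kummer}, $\sigma^*[\rho]\equiv b[\pi]$ modulo $U(L_1)$ for some $b\in\bQ_p^\times$. Conjugating, we get, with the same $b$,
\begin{equation}\label{conj}
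\sigma^*[g\rho]\equiv b\,[g\pi]\pmod{U(L_1)}\qquad(g\in Q).
\end{equation}
Applying $f$ gives
\[
\sum_{\iota\in J}c_\iota\log\iota g\rho
=bm\sum_{\delta}\omega(\delta)^{-1}\log\delta(g\pi)^\flat\qquad(g\in Q).
\]
This relation has at most $2N$ terms. For fixed $\iota$, the numbers $\iota g\rho$ are pairwise coprime. For fixed $\delta$, so are the numbers $\delta(g\pi)^\flat$, because $q$ splits completely in $F(\mu_p)$. Since $\#Q>(2N)^3$, Proposition \ref{trans} yields $g\in Q$ with
\begin{equation}\label{vals}
\sum_{\iota\in J}c_\iota\ord_z(\iota g\rho)
=bm\sum_{\delta}\omega(\delta)^{-1}\ord_z\bigl(\delta(g\pi)^\flat\bigr)\qquad\text{for all }z .
\end{equation}

Take $z$ dividing $(g\pi)^\flat$. Then $z\mid q$, and the right side of (\ref{vals}) is $bmh\ne0$. Hence $w\mid q$. This holds for all $n$ primes $v\mid q$, and $[K_2:\bQ]\le n$. So $(i)$ follows.

The prime dividing $g\rho$ is now known to have degree one. So only one $\iota$ contributes to the left side of (\ref{vals}), and $b=c_\iota/m$. Thus $b$ lies in a set of at most $N$ elements that does not depend on $v$. Finally, sum (\ref{conj}) over $Q$. This gives $(ii)$, with $\pi_v$ and $\rho_v$ the norms of $\pi$ and $\rho$ to $K_1(\mu_p)$ and $K_2(\mu_p)$.
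\end{proof}

\section{Isomorphisms of fields}\label{s:fields}

\begin{prop}\label{field}
There are an isomorphism $\tau\colon K_2\to K_1$ and a prime $q\in T_1\cap T_2$ such that $\tau(\phi_p(v))=v$ for every prime $v\mid q$ of $K_1$.
\end{prop}
\begin{proof}
The assertion is symmetric, so we may keep the assumptions and notation of \S\ref{s:char}. By Proposition \ref{char} $(i)$, $T'\subset T_1\cap T_2$. Call a function $\lambda$ on $\Emb(K_1)$ \emph{primitive} if the stabilizer of $\gamma\mapsto\lambda(\gamma|_{K_1})$ under right translation on $G_\bQ$ is exactly $G_{K_1}$. We shall find functions $\lambda_i$ on $\Emb(K_i)$, with $\lambda_1$ primitive, and a prime $q\in T'$ such that
\begin{equation}\label{match}
\lambda_1(\iota_v(z))=\lambda_2(\iota_{\phi_p(v)}(z))\qquad\text{for all }v\mid q\text{ and all }z\mid q .
\end{equation}

This suffices. Given $v\mid q$, choose $z\mid v$ and put $\tau_v=\iota_{\phi_p(v)}(z)$. Then $\iota_v(z)$ is the inclusion, and (\ref{match}) at $\gamma z$ reads
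\[
\lambda_1(\gamma|_{K_1})=\lambda_2(\gamma\circ\tau_v)\qquad(\gamma\in G_\bQ).
\]
Primitivity gives $K_1\subset\tau_v(K_2)$. The degrees are equal, so $\tau_v$ is an isomorphism $K_2\to K_1$, and it maps $\phi_p(v)$ to $v$. Let $v'\mid q$ be another prime, and extend $\tau_{v'}\tau_v^{-1}$ to $\alpha\in G_\bQ$. Then $\lambda_1(\gamma\alpha|_{K_1})=\lambda_1(\gamma|_{K_1})$ for all $\gamma$. So $\alpha\in G_{K_1}$ and $\tau_{v'}=\tau_v$.

\emph{Case 1: $K_1$ is totally real.} Then $K_1(\mu_p)$ is CM, so the $\omega$-eigenspace of its units tensored with $\bQ_p$ is zero. Hence the valuations at the primes above $p$ are jointly injective on $U(K_1)$. Adding a suitable $\bC_p$-linear combination of these valuations to $\log$, we obtain a map $f\colon\cH(K_1)\to\bC_p$ that vanishes on $U(K_1)$. Apply Lemma \ref{transport} to $f$, with $R$ the set of all primes above $p$. By Proposition \ref{char} $(ii)$,
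\[
b_v\sum_{\delta\in G(K_1(\mu_p)/K_1)}\omega(\delta)^{-1}\log\delta\pi_v
=\sum_{\iota\in\Emb(K_2(\mu_p))}c_\iota\log\iota\rho_v
\]
for all $v$ above $T'$. For each $b\in\mathcal B$, apply Proposition \ref{trans} to the primes $v$ with $b_v=b$. In total there are at most $N(2N)^3<\#T'$ exceptional primes. Choose $q\in T'$ below none of them.

For $v\mid q$ and $z\mid q$, the last display remains true with $\log$ replaced by $\ord_z$. Its left side is then nonzero exactly when $z\mid v$, that is, when $\iota_v(z)$ is the inclusion. Its right side is $hc_\iota$ for an extension $\iota$ of $\iota_{\phi_p(v)}(z)$. By Lemma \ref{transport}, whether $c_\iota$ vanishes depends only on $\iota|_{K_2}$. So (\ref{match}) holds if $\lambda_1$ is the indicator function of the inclusion and $\lambda_2$ is that of $\{\iota|_{K_2}\mid c_\iota\ne0\}$. This $\lambda_1$ is primitive.

\emph{Case 2: $K_1$ has a complex prime.} For a number field $k$, the dimension of $\Hom(G_k,\bQ_p)$ is one plus the number of complex primes plus the Leopoldt defect \cite[(10.3.20)]{NSW}. A proper subfield of $K_1$ has fewer complex primes than $K_1$, and its defect is no larger. So there is $\eta_1\in\Hom(G_{K_1},\bQ_p)$ that is not restricted from any of the finitely many proper subfields.

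The function $\lambda_1=\lambda_{\eta_1}$ is primitive. Otherwise its linear form would be the composite of the trace to a proper subfield $k$ with a form on $k\otimes\bQ_p$. The latter would vanish on the logarithms of the units of $k$, and $\eta_1$ would be restricted from $k$.

The homomorphism $\eta_1$ factors through $G(\Omega_1/K_1)$. Put $\eta_2=\eta_1\circ\sigma^{-1}$ and $\lambda_2=\lambda_{\eta_2}$. Let $v$ lie above $T'$, and put $w=\phi_p(v)$. On $D_v$, the homomorphism $\eta_1$ is a multiple of $\log\kappa$. By Proposition \ref{cyc}, $\eta_2$ is the same multiple of $\log\kappa$ on $D_w$. Since $Nv=Nw$, we get $\eta_1(\Frob_v)=\eta_2(\Frob_w)$. Let $\pi_v'\in K_1$ and $\rho_v'\in K_2$ be the norms of $\pi_v$ and $\rho_v$; they generate $v^h$ and $w^h$. By (\ref{cft}),
\[
\sum_{\iota\in\Emb(K_1)}\lambda_1(\iota)\log\iota\pi'_v=\sum_{\iota\in\Emb(K_2)}\lambda_2(\iota)\log\iota\rho'_v .
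\]
Proposition \ref{trans} leaves at most $(2n)^3<\#T'$ exceptional primes $v$. For $q\in T'$ below none of them, the resulting relations among valuations are (\ref{match}).
\end{proof}

\begin{lem}\label{unique}
Suppose that $\tau\in\Iso(\Omega_2/K_2,\Omega_1/K_1)$ induces $\sigma$. Let $L_1,L_2$ be corresponding finite subextensions, and let $\phi$ be the bijection of Proposition \ref{loc} for $r=p$. Then $\tau(\phi(v))=v$ for all $v\in V_p(L_1)$.
\end{lem}
\begin{proof}
A class with support $\{\phi(v)\}$ is nonzero on $\sigma(D_v)=D_{\tau^{-1}v}$, and $\tau^{-1}v\nmid p$.
\end{proof}

\section{The main results}\label{s:main}

We prove parts $(i)$ and $(ii)$(b) of Theorem A for arbitrary $S$-closed extensions.

\begin{theorem}\label{weak}
For $i=1,2$, let $S_i$ be a large set of primes of $K_i$, and let $\Omega_i/K_i$ be $S_i$-closed. If $G(\Omega_1/K_1)\simeq G(\Omega_2/K_2)$, then $K_1\simeq K_2$.
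\end{theorem}
\begin{proof}
This is contained in Proposition \ref{field}.
\end{proof}

\begin{cor}\label{finquot}
Let $S_1,S_2$ be large and $S_1$ finite. If $G_{K_1,S_1}^{\{l,p\}}$ and $G_{K_2,S_2}^{\{l,p\}}$ have the same finite quotients, then $K_1\simeq K_2$.
\end{cor}
\begin{proof}
By Hermite's theorem, the first group has finitely many open subgroups of each index. Such a group is determined by its finite quotients \cite[Proposition 16.10.7]{FJ}. Apply Theorem \ref{weak}.
\end{proof}

\begin{theorem}\label{stable}
For $i=1,2$, let $S_i$ be stably large, and let $\Omega_i/K_i$ be $S_i$-closed. Then every isomorphism $\sigma\colon G(\Omega_1/K_1)\to G(\Omega_2/K_2)$ is induced by exactly one element of $\Iso(\Omega_2/K_2,\Omega_1/K_1)$.
\end{theorem}
\begin{proof}
Let $L_1,L_2$ be corresponding finite Galois subextensions. Let $X(L_1)$ be the finite set of isomorphisms $\tau\colon L_2\to L_1$ with $\tau\sigma(g)=g\tau$ for all $g\in G(L_1/K_1)$.

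The sets $S_i$ are large over $L_i$, so Proposition \ref{field} applies to $\Omega_i/L_i$. It gives $\tau\colon L_2\to L_1$ and a prime $q$, completely split in $L_1$, with $\tau(\phi(v))=v$ for all $v\mid q$. Here $\phi$ is the bijection of Proposition \ref{loc} for $r=p$, which is compatible with conjugation. So for $g\in G(L_1/K_1)$, both $\tau\sigma(g)$ and $g\tau$ send the degree one prime $\phi(v)$ to $gv$. They are therefore equal, and $\tau\in X(L_1)$.

An element of $X(L_1)$ matches corresponding subfields, in particular $K_2$ with $K_1$. So the sets $X(L_1)$ form an inverse system of finite nonempty sets. Any element of the limit induces $\sigma$. For uniqueness, note that $V_p(L_1)$ contains a prime of degree one. By Lemma \ref{unique}, two isomorphisms inducing $\sigma$ agree on every $L_2$.
\end{proof}

\begin{rem}\label{recover}
Let $\Sigma$ have positive upper Dirichlet density. Then $\sum_{l\in\Sigma}1/l=\infty$. The primes that are not congruent to $1$ modulo any member of $\Sigma$ have upper density at most $\prod_{l\in\Sigma}(1-\frac1{l-1})=0$, as in \cite{Shimizu3}. So $\Sigma$ contains primes $l,p$ with $p\equiv1\pmod l$. Now let $S$ be the set of all primes. It is stably large, and $\Sigma(\cC)$ is the set of primes dividing the order of $G_{K,S}^{\cC}$. Hence Theorem \ref{stable} contains \cite[Theorem A and Corollary A.1]{Shimizu3}.
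\end{rem}

A finite set $S$ is not large over big subextensions, so the next theorem needs a different argument.

\begin{theorem}\label{real}
Let $l$ be odd. For $i=1,2$, let $S_i$ be large, and put $\Omega_i=K_{i,S_i}^{\{l,p\}}$. Assume that $K_1$ is totally real and unramified at $p$. Then every isomorphism $\sigma\colon G(\Omega_1/K_1)\to G(\Omega_2/K_2)$ is induced by exactly one element of $\Iso(\Omega_2/K_2,\Omega_1/K_1)$.
\end{theorem}
\begin{proof}
Extend the isomorphism of Proposition \ref{field} to $\Qbar$ and use it to transport $\Omega_2/K_2$. We may then assume that $K_1=K_2=K$, and that $\phi_p(v)=v$ for a prime $v$ of $K$ above some $q\in T_1\cap T_2$.

For every finite subextension $E$ of $\Omega_1/K$ we have
\begin{equation}\label{nounits}
U(E)=0 .
\end{equation}
Indeed, $\Omega_1/K$ is Galois of odd degree. So $E$ is totally real, and $[E_u(\mu_p):E_u]$ is even for each $u\mid p$, because $[K_u(\mu_p):K_u]=p-1$. Complex conjugation is the only involution in the cyclic group $G(E(\mu_p)/E)$. It therefore fixes every prime above $p$, and acts trivially on $\mathcal O_{E(\mu_p)}[1/p]^\times\otimes\bQ$. Now use Lemma \ref{kummer} $(ii)$.

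\emph{Step 1: an infinite tower.} Choose eight primes in $T_1\setminus\{q\}$. The maximal pro-$p$ Galois group of $\bQ$ unramified outside them has generator rank $8$ and a presentation with $8$ relations \cite[\S11.4]{Koch}. Divide it by the closed normal subgroup generated by Frobenius elements at $p$ and $q$. The quotient has generator rank $d\ge6$ and relation rank at most $d+2<d^2/4$. By the Golod--Shafarevich theorem \cite[(3.9.7)]{NSW} it is infinite. We obtain an infinite Galois extension $\cF/\bQ$ inside $\Omega_1$ in which $p$ and $q$ split completely.

\emph{Step 2: $G(\Omega_i/K)$ acts faithfully on the primes above $v$.} By Corollary \ref{corr} we may take $i=1$. Let $C$ be the kernel of the action. By Step 1 there are two distinct primes $\bar v,\bar v'$ above $v$.

The group $D_{\bar v}$ is tame and pro-$\{l,p\}$, and $q\equiv1\pmod{lp}$. By Lemma \ref{tame} for $r=l,p$, the inertia group $I_{\bar v}\simeq\bZ_l\times\bZ_p$ is the kernel of $(\kappa_l,\kappa_p)$ on $D_{\bar v}$, and $D_{\bar v}$ acts on it through this pair of characters. The same lemma, over a finite subextension separating $\bar v$ and $\bar v'$, gives $I_{\bar v}\cap I_{\bar v'}=1$. Since $C\subset D_{\bar v'}$, we have $C\cap I_{\bar v}\subset I_{\bar v'}$, so $C\cap I_{\bar v}=1$. Both groups are normal in $D_{\bar v}$, so they commute. Hence $(\kappa_l,\kappa_p)$ is trivial on $C$. Thus $C\subset I_{\bar v}$ and $C=1$.

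This proves uniqueness. By Lemma \ref{unique}, two isomorphisms inducing $\sigma$ agree on all primes above $v$. As $v$ has degree one, they agree on $K$. So they differ by an element of $C$.

\medskip
For existence, fix corresponding finite Galois subextensions $L_1,L_2$. Let $\cE_1$ be the maximal elementary abelian $p$-extension of $L_1\cF$ in $\Omega_1$, and let $\cE_2$ correspond to it. The extension $\cE_1/K$ is Galois and infinite, and its decomposition groups above $p$ and above $v$ are finite. By Corollary \ref{corr} the same holds for $\cE_2/K$.

Let $u_1$ be the prime of $\cE_1$ induced by the inclusion. Let $\mathcal I\subset\Emb(\cE_2)$ be the set of embeddings inducing $\phi_l(u_1)$. It is finite, since this prime has finite local degree. Let $Z$ be the profinite set of primes of $\Qbar$ above $v$.

\emph{Step 3: for each $z\in Z$ there is $\iota\in\mathcal I$ with $\phi_p(z|_{\cE_1})=\iota^{-1}z$.} Let $E_i\subset\cE_i$ be corresponding finite Galois extensions of $K$, and let $Y$ be the set of primes of $E_1$ above $v$. For one $y\in Y$, choose generators $\pi_y\in E_1(\mu_p)$ and $\rho_y\in E_2(\mu_p)$ of positive powers of primes above $y$ and $\phi_p(y)$. By (\ref{nounits}), $\sigma^*[\rho_y]=b[\pi_y]$ with $b\ne0$. An element $\gamma\in G_K$ acts on Kummer classes by $[a]\mapsto\omega(\gamma)^{-1}[\gamma a]$. So by conjugation we obtain such generators for all $y\in Y$, with
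\[
\sigma^*[\rho_y]=b_y[\pi_y],\qquad b_y\in b\,\mu_{p-1}.
\]
Lemma \ref{transport}, with $f=\log$ and $R=\{u_1|_{E_1}\}$, gives
\[
b_y\sum_\delta\omega(\delta)^{-1}\log\delta\pi_y=\sum_{\iota\in J}c_\iota\log\iota\rho_y\qquad(y\in Y).
\]
Each $\iota\in J$ agrees on $E_2$ with an element of $\mathcal I$. So there are at most $d=p(\#\mathcal I+1)$ terms. Apply Proposition \ref{trans} for each value of $b_y$. For all but at most $pd^3$ primes $y$, the relation holds with $\ord_z$ in place of $\log$. For such $y$ and any $z\mid y$, its left side is nonzero, so $z$ divides some $\iota\rho_y$. Thus the assertion of Step 3, restricted to $E_2$, holds for all $z$ except those above at most $pd^3$ primes of $E_1$. This bound does not depend on $E_1$.

Suppose the assertion fails for some $z$. Since $\mathcal I$ is finite, it fails on some $E_2$, and then it does so for all primes in an open neighbourhood of $z$. It fails for these primes on every larger $E_2$ as well. But the image of this neighbourhood in $Y$ grows without bound with $E_1$, because $G(\cE_1/K)$ is infinite and has finite decomposition groups above $v$. This is a contradiction.

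\emph{Step 4: agreement on an open subgroup.} By Step 3, $Z$ is the union of the finitely many closed sets $\{z\mid\phi_p(z|_{\cE_1})=\iota^{-1}z\}$, $\iota\in\mathcal I$. One of them has an interior point $z$; fix its $\iota$. On $K$, both $\iota$ and the inclusion pull $z$ back to $v$. As $v$ has degree one, $\iota$ is the identity on $K$. So $\iota\in G(\cE_2/K)$. Consider the surjective homomorphisms
\[
\alpha,\beta\colon G_K\longrightarrow G(\cE_2/K),\qquad
\alpha(\gamma)=\sigma(\gamma|_{\cE_1}),\quad\beta(\gamma)=\iota^{-1}\gamma\iota .
\]
For $\gamma$ near $1$ we have
\[
\alpha(\gamma)\,\iota^{-1}z=\phi_p(\gamma z|_{\cE_1})=\iota^{-1}\gamma z=\beta(\gamma)\,\iota^{-1}z .
\]
The stabilizer of $\iota^{-1}z$ is finite. By continuity, $\alpha=\beta$ on an open normal subgroup $W$ of $G_K$. Hence, for every $\gamma\in G_K$, the element $\alpha(\gamma)^{-1}\beta(\gamma)$ centralizes the open subgroup $\alpha(W)$.

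\emph{Step 5: an element $g\in G(\cE_i/K)$ with open centralizer fixes every prime of $L_i$ above $v$.} Again we may take $i=1$. Let $m$ be the index of the centralizer. Let $E=L_1F$, where $F\subset\cF$ is finite and Galois over $\bQ$. Let $S'$ consist of the primes above $p$, $v$ and $\infty$. The group $H^1(G_{E,S'},\bF_p)$ is contained in $\Hom(G(\cE_1/E),\bF_p)$. Every element in the image of $g-1$ on the latter space vanishes on the part of the centralizer inside $G(\cE_1/E)$, which has index at most $m$. So $g-1$ has rank at most $m$ on $H^1(G_{E,S'},\bF_p)$.

Let $\Lambda$ be the finitely generated module $H^1(G_{E,S'},\bZ_p(\kappa))$ modulo its torsion. As $\kappa\equiv1\pmod p$, the space $\Lambda/p\Lambda$ is a subquotient of $H^1(G_{E,S'},\bF_p)$. So $g-1$ has rank at most $m$ on it. Let $k$ be the rank of the saturated sublattice $\Lambda'=\Lambda\cap(g-1)(\Lambda\otimes\bQ_p)$. The action of $g$ has finite order. So the eigenvalues of $g-1$ on $\Lambda'$ are of the form $\zeta-1$, with $\zeta\ne1$ a root of unity, and have $p$-adic valuation at most $1/(p-1)\le1/2$. Thus the determinant of $g-1$ on $\Lambda'$ has valuation at most $k/2$, and $g-1$ has rank at least $k/2$ on $\Lambda'/p\Lambda'\subset\Lambda/p\Lambda$. Therefore $k\le2m$.

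By Lemma \ref{kummer} and (\ref{nounits}), $\Lambda\otimes\bQ_p$ is a direct sum of lines indexed by the primes of $E$ above $v$, and $g$ permutes them accordingly. Suppose $g$ moves a prime of $L_1$ above $v$. Then it moves all $[E:L_1]$ primes of $E$ above that one, so $k\ge[E:L_1]/2$. For large $F$ this contradicts $k\le2m$.

\emph{Step 6: conclusion.} Let $X(L_2)$ be the set of $\iota\in G(\Omega_2/K)$ such that, for all $\gamma\in G_K$, the elements $\sigma(\gamma|_{\Omega_1})$ and $\iota^{-1}\gamma\iota$ act in the same way on the primes of $L_2$ above $v$. It is closed, and it is nonempty by Steps 4 and 5. It shrinks as $L_2$ grows. By compactness some $\iota$ lies in all $X(L_2)$. By Step 2,
\[
\sigma(\gamma|_{\Omega_1})=\iota^{-1}\circ\gamma|_{\Omega_2}\circ\iota\qquad(\gamma\in G_K).
\]
Comparing kernels gives $\Omega_1=\Omega_2$. So $\iota$ induces $\sigma$.
\end{proof}

\begin{cor}\label{out}
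Let $l$ be odd, let $K$ be totally real and unramified at $p$, and let $S$ be large and stable under $\Aut(K)$. Then $\Aut(K)\simeq\Out(G_{K,S}^{\{l,p\}})$.
\end{cor}
\begin{proof}
Every automorphism of $K$ extends to $K_S^{\{l,p\}}$, uniquely up to an element of $G_{K,S}^{\{l,p\}}$. Apply Theorem \ref{real}.
\end{proof}

\begin{rem}\label{open}
The following questions are not settled here.

\noindent
$(i)$ Does the conclusion of Theorem \ref{real} hold for all number fields? The proof uses the hypotheses on $K_1$ through (\ref{nounits}). In general, $\sigma$ matches Kummer classes only modulo $U(E)$, and the dimension of this space grows with $E$.

\noindent
$(ii)$ Can the prime $l$ be dispensed with? Even when all primes may ramify, we do not know whether a totally real field is determined by its maximal pro-$p$ Galois group for odd $p$. In \S\S\ref{s:char}--\ref{s:fields}, the prime $l$ enters only through the bijection between primes above $p$ in Corollary \ref{corr}. If $u\mid p$ and $\mu_p\not\subset K_u$, then $G_{K_u}^{(p)}$ is a free pro-$p$ group \cite[(7.5.11)]{NSW}, and the method of \S\ref{s:local} cannot detect it inside a pro-$p$ group.
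\end{rem}

\begin{thebibliography}{Karshon-Shusterman}

\bibitem[Brumer]{Brumer} Brumer, A., On the units of algebraic number fields, Mathematika 14 (1967), 121--124.

\bibitem[Dasgupta]{Dasgupta} Dasgupta, S., Ranks of matrices of logarithms of algebraic numbers I: the theorems of Baker and Waldschmidt--Masser, arXiv:2303.02037.

\bibitem[Emsalem]{Emsalem} Emsalem, M., Sur les id\'eaux dont l'image par l'application d'Artin dans une $\bZ_p$-extension est triviale, J. Reine Angew. Math. 382 (1987), 181--198.

\bibitem[Fried-Jarden]{FJ} Fried, M. D. and Jarden, M., Field arithmetic, third edition, Springer, 2008.

\bibitem[Ivanov1]{Ivanov1} Ivanov, A., On some anabelian properties of arithmetic curves, Manuscripta Math. 144 (2014), 545--564.

\bibitem[Ivanov2]{Ivanov2} Ivanov, A., On a generalization of the Neukirch--Uchida theorem, Moscow Math. J. 17 (2017), 371--383.

\bibitem[Karshon-Shusterman]{KS} Karshon, I. and Shusterman, M., Pro-$\ell$-by-cyclotomic and tamely ramified variants of the Neukirch--Uchida theorem, arXiv:2601.01251.

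\bibitem[Koch]{Koch} Koch, H., Galois theory of $p$-extensions, Springer, 2002.

\bibitem[Neukirch]{Neukirch} Neukirch, J., Kennzeichnung der $p$-adischen und der endlichen algebraischen Zahlk\"orper, Invent. Math. 6 (1969), 296--314.

\bibitem[NSW]{NSW} Neukirch, J., Schmidt, A. and Wingberg, K., Cohomology of number fields, second edition, Springer, 2008.

\bibitem[Shimizu1]{Shimizu1} Shimizu, R., The Neukirch--Uchida theorem with restricted ramification, J. Reine Angew. Math. 785 (2022), 187--217.

\bibitem[Shimizu2]{Shimizu2} Shimizu, R., Isomorphisms of Galois groups of number fields with restricted ramification, Math. Nachr. 296 (2023), 3026--3033.

\bibitem[Shimizu3]{Shimizu3} Shimizu, R., The pro-$\mathcal C$ anabelian geometry of number fields, arXiv:2303.02931.

\bibitem[Shimizu4]{Shimizu4} Shimizu, R., The pro-$p$ anabelian geometry of number fields with a complex prime, arXiv:2612.29355.

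\bibitem[Uchida]{Uchida} Uchida, K., Isomorphisms of Galois groups, J. Math. Soc. Japan 28 (1976), 617--620.

\bibitem[Waldschmidt]{Waldschmidt} Waldschmidt, M., Transcendance et exponentielles en plusieurs variables, Invent. Math. 63 (1981), 97--127.

\end{thebibliography}
\end{document}
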